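# Simple compact Lie groups transitive on the same manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact simple Lie group is determined by its homotopy type. It need not be determined by the homotopy type of a homogeneous space $G/H$, since a sphere can be homogeneous under several simple groups. We classify all such coincidences, with no restriction on $H$. Each of them is accounted for by a classical factorization of a simple group. We also treat non-simple transitive groups. If $G$ is $G_2$, $F_4$, $E_7$, $E_8$, or belongs to an explicit infinite set of classical groups, then every compact connected Lie group transitive on $G/H$ has a transitive simple factor. The main tool is a homotopy invariant of $G/H$ built from the homology of the loop spaces of $G$ and $H$.

## 1. Introduction

### 1.1. The problem

A classical problem on transformation groups asks for the compact Lie groups that act transitively on a given manifold. Suppose the manifold is $M=G/H$ with $G$ simple. The first question is whether $M$ determines $G$.

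In general it does not: $S^{4n-1}$ is homogeneous under $Spin(4n)$, $SU(2n)$ and $Sp(n)$.

**Definition 1.** A *coincidence* is a homotopy equivalence $G/H\simeq G'/H'$, where $G,G'$ are non-isomorphic simply connected compact simple Lie groups, and $H,H'$ are proper closed connected subgroups.

In this paper we find the manifolds and the groups involved in all coincidences.

### 1.2. Background

Baum and Browder [BB] proved that homotopy equivalent compact simple groups are isomorphic. For homogeneous spaces, the problem has been solved on particular classes of manifolds.

Spheres were treated by Montgomery and Samelson [MS] in 1943 and by Borel [Bo] in 1950. Onishchik [O1] found in 1962 all inclusions between simple transitive groups. He went on to treat spaces of rank one, spaces of positive Euler characteristic, and most Grassmann and Stiefel manifolds; see [O2], [O3]. Stiefel manifolds and related spaces were also studied by Hsiang and Su [HS], Scheerer [Sc] and Schneider [Sn].

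Kramer [Kr] classified a large class of homogeneous spaces with the rational cohomology of a product of two spheres. He points out that no general method is available in Euler characteristic zero. In 2017, Shchetinin [Sh] proved uniqueness of the transitive group when $H$ is the commutator subgroup of the centralizer of a torus, has corank two, and satisfies a cohomological condition.

Several of these papers determine the action as well as the group, and allow the second group to be non-simple. All of them restrict the manifold, or assume that one group contains the other. We know of no earlier answer for arbitrary $H$.

### 1.3. Geometric meaning

A subgroup $G'\subset G$ is transitive on $G/H$ exactly when $G=G'H$. Such a *factorization* gives $G/H=G'/(G'\cap H)$. For example, if $H\subset Spin(2n)$ is transitive on $S^{2n-1}$, then $Spin(2n)=Spin(2n-1)\cdot H$, so $Spin(2n-1)$ is transitive on $Spin(2n)/H$.

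In Definition 1, no map between $G$ and $G'$ is given. Nevertheless, it turns out that factorizations account for all the manifolds and groups that occur.

### 1.4. Main results

**Theorem 1.** *Let $G/H\simeq G'/H'$ be a coincidence. Then some row of Table C contains both $G$ and $G'$, together with a manifold homotopy equivalent to $G/H$. Conversely, each group in a row is transitive on each manifold in that row.*

**Table C.** A subgroup of $SO(k)$ stands here for its connected lift to $Spin(k)$.

| | Manifolds | Groups |
|---|---|---|
| C1 | $S^{2n-1}$, $n\ge3$ | $Spin(2n)$, $SU(n)$; $Sp(n/2)$ if $n$ is even; $Spin(7)$ if $n=4$; $Spin(9)$ if $n=8$ |
| C2 | $S^6$, $SO(7)/SO(5)$, $SO(7)/(SO(5)\times SO(2))$ | $Spin(7)$, $G_2$ |
| C3 | $\mathbb CP^{2n-1}$, $n\ge2$ | $SU(2n)$, $Sp(n)$ |
| C4 | $SU(2n)/Sp(n)$, $n\ge3$ | $SU(2n)$, $SU(2n-1)$ |
| C5 | $Spin(2n)/K$, $K=SU(n),\,U(n)$, $n\ge4$ | $Spin(2n)$, $Spin(2n-1)$ |
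| C6 | $Spin(4n)/K$, $K=Sp(n),\,Sp(n)U(1),\,Sp(n)Sp(1)$, $n\ge2$ | $Spin(4n)$, $Spin(4n-1)$ |
| C7 | $Spin(16)/Spin(9)$, spin embedding | $Spin(16)$, $Spin(15)$ |

Disconnected stabilizers are covered by passing to universal covers. The theorem also applies to homogeneous varieties of complex simple algebraic groups, since such a variety is homotopy equivalent to the quotient of the corresponding maximal compact subgroups.

Now we allow the second group to be non-simple. Let $G$ be a simple group with Coxeter number $h$, other than $E_6$ and $Spin(2r)$, $r\ge4$.

**Definition 2.** An exponent $e$ of $G$ is *terminal* if

- $G=SU(h)$, and every prime $p\le h-e$ divides $e$; or
- $G=Sp(m)$ or $Spin(2m+1)$, $h=2m$, and every odd prime $p\le h-e$ divides $e$; or
- $G$ is $G_2$, $F_4$, $E_7$ or $E_8$, and $e=h-1$.

Let $\tau(G)$ be the number of terminal exponents. The exponent $h-1$ is always terminal.

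**Theorem 2.** *Let $G$ be as above and $H$ a proper closed connected subgroup. Suppose a compact connected Lie group $G'$ is transitive on a manifold homotopy equivalent to $G/H$. Then a product of at most $\tau(G)$ simple factors of $G'$ is already transitive.*

**Corollary 1.** *If $\tau(G)=1$, then $G'$ has a transitive simple factor. This factor is locally isomorphic to $G$, apart from the cases in Table C. Moreover, $G/H$ is not homotopy equivalent to a product of two positive-dimensional homogeneous spaces of compact Lie groups.*

We have $\tau=1$ for the four exceptional groups above and for $SU(n)$ with $n$ prime. The same holds for a positive proportion of all $SU(n)$, and for more than half of all $Sp(m)$ and $Spin(2m+1)$; see Section 8. Some hypothesis on $G$ is needed, since $Spin(7)/SU(3)=S^6\times S^7$.

We do not classify the non-simple transitive groups for the remaining $G$, nor the different actions of one and the same group.

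Both theorems rest on the following invariant. Here $\Omega_0H$ is the identity component of the loop space of $H$.

**Proposition 1.** *Let $G$ be a simply connected compact Lie group and $H$ a closed connected subgroup. The quotient of the Pontryagin ring*
$$A(G,H)=H_*(\Omega G;\mathbb Z)\big/\big(H_{>0}(\Omega_0H;\mathbb Z)\big)$$
*depends only on the homotopy type of $G/H$. So do the groups $N(G,H;R)$ of Section 2, together with reduction mod $p$ and the Steenrod operations.*

## 2. Notation and conventions

All groups are compact and connected, and subgroups are closed. Simple groups, including the simple factors of a subgroup, are taken simply connected. We say that $Sp(k)$, $k\ge1$, has *type C*. This includes $SU(2)$ and $Spin(5)$.

For a group $K$, put
$$P_K(t)=\sum_e\dim(\pi_{2e+1}(K)\otimes\mathbb Q)\,t^e .$$
The numbers $e$ that occur are the *exponents* of $K$, and $\ell(K)$ is the largest one. The coefficient of $t$ is the number of simple factors. For simple $K$, the Coxeter number is $\ell(K)+1$, and $d(K)$ denotes the least dimension of a nontrivial real representation.

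| $K$ | Exponents | $d(K)$ |
|---|---|---|
| $SU(k)$, $k\ge3$ | $1,2,\dots,k-1$ | $2k$ (but $6$ for $k=4$) |
| $Sp(k)$ | $1,3,\dots,2k-1$ | $4k$ (but $3,5$ for $k=1,2$) |
| $Spin(2k+1)$, $k\ge3$ | $1,3,\dots,2k-1$ | $2k+1$ |
| $Spin(2k+2)$, $k\ge3$ | $1,3,\dots,2k-1$ and $k$ | $2k+2$ |
| $G_2$ | $1,5$ | $7$ |
| $F_4$ | $1,5,7,11$ | $26$ |
| $E_6$ | $1,4,5,7,8,11$ | $54$ |
| $E_7$ | $1,5,7,9,11,13,17$ | $112$ |
| $E_8$ | $1,7,11,13,17,19,23,29$ | $248$ |

By Bott's theorem (see [Bt]), $H_*(\Omega_0K;\mathbb Z)$ is free and concentrated in even degrees. For $R=\mathbb Z,\mathbb Q,\mathbb F_p$, let $N^a(K;R)$, $a\ge1$, be the group of primitive elements of $H^{2a}(\Omega_0K;R)$. These are the functionals on $H_{2a}(\Omega_0K;\mathbb Z)$ that vanish on decomposable elements.

The group $N^a(K;R)$ is the direct sum of the corresponding groups for the simple factors of $K$. The dimension of $N^a(K;\mathbb Q)$ is the multiplicity of the exponent $a$. Put
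$$N^a(G,H;R)=\ker\big(N^a(G;R)\to N^a(H;R)\big).$$
In view of Proposition 1, we also write $N^a(M;R)$ for $M\simeq G/H$.

The cohomology suspension $H^{j+1}(X)\to H^j(\Omega X)$ is denoted by $\sigma$. It kills decomposable elements, has primitive image, and commutes with Steenrod operations. For $p=2$, the symbol $\mathcal P^1$ means $Sq^2$.

## 3. Where the difficulty lies

The homotopy sequence of $H\to G\to M$ shows that
$$P_M:=P_G-P_H$$
is a homotopy invariant of $M$. This is the basic invariant of Onishchik's theory [O3]. It almost always determines the Coxeter number of $G$.

However, rational homotopy cannot separate $Sp(m)$, $Spin(2m+1)$ and $Spin(2m+2)$, which all have Coxeter number $2m$. The spaces $Sp(m)/U(m)$ and $SO(2m+1)/U(m)$ are rationally equivalent. So are $SO(2m+2)/SO(m+2)$ and $SO(2m+1)/SO(m)$ for odd $m\ge3$. Thus torsion has to be used.

But $H$ may have many factors, embedded by arbitrary representations, and the integral cohomology of $G/H$ is then hard to control. The advantage of $N(M;\mathbb F_p)$ is that, for every $H$, it lies in the small known module $N(G;\mathbb F_p)$. Membership in it is tested on one simple factor of $H$ at a time.

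## 4. Preliminaries

We collect here the known facts that we need.

**Lemma 1** (Onishchik [O3]; see also [Ga, Theorem 6.2]). *Let $H$ be a proper subgroup of a simple group $G$. Then $\ell(H)<\ell(G)$, unless the pair is one of*
$$Spin(2n)/Spin(2n-1)\ (n\ge3),\qquad Spin(7)/G_2,$$
$$Spin(8)/G_2,\qquad SU(2n)/Sp(n)\ (n\ge3),\qquad E_6/F_4 .$$

We call these pairs *special*. The first two give spheres. For the last three, $P_M$ equals $2t^3$, $t^2+t^4+\dots+t^{2n-2}$ and $t^4+t^8$ respectively. For every special pair, $H^*(M;\mathbb Z)$ is an exterior algebra on generators of odd degree ([MT2], [Kr]).

**Lemma 2.** *(a) A homogeneous space of a compact Lie group that is a simply connected homotopy sphere is a sphere with a linear action. The connected linear groups transitive on spheres are $SO(n)$, $SU(n)$, $U(n)$, $Sp(n)$, $Sp(n)U(1)$, $Sp(n)Sp(1)$, $G_2\subset SO(7)$, $Spin(7)\subset SO(8)$ and $Spin(9)\subset SO(16)$.*

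*(b) If $G$ is simple and $G/H\simeq\mathbb CP^{2n-1}$, $n\ge2$, then $G=SU(2n)$ or $Sp(n)$.*

**Proof.** For (a), see [MS], [Bo], [Br], [O3]. In (b), $\pi_1(H)=\mathbb Z$. So the commutator subgroup $H_0$ of $H$ is simply connected and has codimension one. Then $G/H_0$ is a 2-connected circle bundle over $G/H$, hence a homotopy $S^{4n-1}$. Among the simple groups in (a) acting on this sphere, only $SU(2n)$ and $Sp(n)$ have a stabilizer of smaller dimension than its normalizer. ∎

**Lemma 3.** *Let $X$ be a simply connected finite complex such that $H^*(X;\mathbb F_p)$ is exterior on generators of odd degree. Then $H^*(\Omega X;\mathbb F_p)$ is concentrated in even degrees, and the suspensions of the generators form a basis of its primitive elements.*

**Proof.** The Eilenberg–Moore spectral sequence starts with the divided power Hopf algebra on these suspensions, which has no other primitive elements. It collapses by parity. ∎

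For the classical groups this gives the following; see [Bt].

**Lemma 4.** *The module $N(SU(n);\mathbb F_p)$ has a basis $y_a=\pm\sigma^2c_{a+1}\in N^a$, $1\le a\le n-1$, where $c_j$ are the Chern classes, and*
$$\mathcal P^1y_a=a\,y_{a+p-1}\qquad(y_b=0\text{ for }b\ge n).$$
*The restrictions of $y_1,y_3,\dots,y_{2m-1}$ along the natural representations form a basis of $N(Sp(m);\mathbb F_p)$ for all $p$, and of $N(Spin(2m+1);\mathbb F_p)$ for odd $p$.*

The formula holds because $y_a$ restricts to the $a$-th power of the generator on $\mathbb CP^{n-1}\subset\Omega SU(n)$.

**Lemma 5.** *Let $K$ be simple.*

*(a) If $H^*(K;\mathbb F_2)$ has an indecomposable element of degree $j\equiv1\pmod4$, then $K$ is not of type C, and $j<d(K)$.*

*(b) $\pi_4(K)=\mathbb Z/2$ if $K$ has type C, and $\pi_4(K)=0$ otherwise. If $\iota$ generates $\pi_3(Sp(m))$ and $\eta$ is the suspended Hopf map, then $\iota\eta$ generates $\pi_4(Sp(m))$ and $\iota\eta^2$ generates $\pi_5(Sp(m))$. Also $\pi_5(Spin(n))=0$ for $n\ge7$.*

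*(c) The ring $H_*(\Omega K;\mathbb F_p)$ is generated in degrees $\le2\ell(K)$. That is, $N^a(K;\mathbb F_p)=0$ for $a>\ell(K)$.*

*(d) Let $K=G_2,F_4,E_7$ or $E_8$, with Coxeter number $h$, and let $e<h-1$ be an exponent. Put $p=h-e$, except that $p=5$ for $K=E_7$, $e=9$. Then $p$ is prime, $H^*(K;\mathbb Z)$ has no $p$-torsion, and $\mathcal P^1$ takes the generator of degree $2e+1$ of $H^*(K;\mathbb F_p)$ to an indecomposable element.*

Parts (a) and (b) are in [MT2]. For (a), recall the degrees of the algebra generators.

- For $Sp(k)$ they are $\equiv3\pmod4$.
- For $SU(k)$ they are at most $2k-1$.
- For $Spin(k)$, $k\ge6$, they are at most $k-1$, except for one degree of the form $2^i-1$.
- For $G_2,F_4,E_6,E_7,E_8$ they are at most $5,23,23,27,29$.

Part (c) follows from Lemma 3 when $K$ has no $p$-torsion. For the torsion primes it is read off from the explicit rings in [Bt] (spinor groups and $G_2$), [KK] ($p=2$), [HH] ($p=3$) and [HHK] ($p=5$). Part (d) is from [MT1]. Parts (c) and (d) are used only for Theorem 2.

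## 5. Outlines

In this section we prove Proposition 1 and reduce Theorem 1 to two particular cases.

### 5.1. Proof of Proposition 1

We compare two presentations of a space through their fibre product, as in Schanuel's lemma. For principal bundles this device is familiar from Hilton and Roitberg [HR] and Scheerer [Sc]. Our bundles need not be trivial, but their spectral sequences collapse after looping.

Let $f:G'/H'\to G/H$ be a pointed homotopy equivalence, with $G,G'$ simply connected. Let $E\to G'/H'$ be the pullback of the principal $H$-bundle $G\to G/H$. The natural map $E\to G$ is a homotopy equivalence. Put
$$Z=E\times_{G'/H'}G'.$$
We have two principal bundles
$$H\to Z\to G',\qquad H'\to Z\to E\simeq G .$$
The composites $H\to Z\to G$ and $H'\to Z\to G'$ are the inclusions.

Since $G$ and $G'$ are 2-connected, looping gives fibrations with simply connected bases
$$\Omega_0H\to\Omega_0Z\to\Omega G',\qquad\Omega_0H'\to\Omega_0Z\to\Omega E\simeq\Omega G .$$
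Let $A,A',B,B',C$ be the integral Pontryagin rings of $\Omega G,\Omega G',\Omega_0H,\Omega_0H',\Omega_0Z$. A subscript $+$ denotes the part of positive degree.

The Serre spectral sequence of the first fibration is a spectral sequence of $B$-modules with $E^2=A'\otimes B$. By Bott's theorem it lies in even degrees, so it collapses. Hence $C$ is a free $B$-module on lifts of a basis of $A'$. Therefore $C\to A'$ is a surjective ring homomorphism with kernel $CB_+$. In the same way, $C\to A$ is surjective with kernel $CB'_+$. Thus
$$A(G,H)=A/(B_+)\cong C/(B_+,B'_+)\cong A'/(B'_+)=A(G',H').$$

Dually, $H^*(\Omega G;R)$ and $H^*(\Omega G';R)$ embed in $H^*(\Omega_0Z;R)$. Under these embeddings, $N(G,H;R)$ and $N(G',H';R)$ have the same image, namely the functionals on $C$ that vanish on $1$, $C_+^2$, $B_+$ and $B'_+$. The embeddings are induced by maps of spaces. So they commute with reduction mod $p$ and with the Steenrod operations. ∎

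### 5.2. Outline of the proof of Theorem 1

The cases that rational homotopy cannot separate are covered by the next two theorems. We prove them in Sections 6 and 7. In both, $H$ and $H'$ are proper subgroups.

**Theorem 3.** *Let $G=Spin(2m+1)$ with $m\ge3$, or $G=G_2$ and $m=3$. If $G/H\simeq Sp(m)/H'$, then $G/H$ is a sphere.*

**Theorem 4.** *Let $m\ge3$. Let $G'$ be $Spin(2m+1)$, or $Sp(m)$, or $G_2$ with $m=3$. If $Spin(2m+2)/H\simeq G'/H'$, then, up to an automorphism of $Spin(2m+2)$, the group $H$ is transitive on $S^{2m+1}$.*

**Proof of Theorem 1.** The converse statement follows from Lemma 2(a), Section 1.3, and the factorizations $SU(2n)=Sp(n)\cdot SU(2n-1)$ and $SO(7)=G_2\cdot SO(5)$; see [O1].

Let $M=G/H\simeq G'/H'$ be a coincidence. By Lemma 2, we may assume that $M$ is not homotopy equivalent to a sphere or to any $\mathbb CP^{2n-1}$.

Suppose first that $(G,H)$ is special. The polynomials $P_M$ of the remaining special pairs are distinct, so $(G',H')$ is not special. Hence the leading term of $P_M$ is $t^{\ell(G')}$. This excludes $Spin(8)/G_2$. In the other two cases $\ell(G')$ is even, so $G'=SU(\ell(G')+1)$.

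- For $SU(2n)/Sp(n)$ we get row C4.
- For $E_6/F_4$ we get $G'=SU(9)$. Then $H'$ is a simple group with exponents $1,2,3,5,6,7$, and there is no such group.

Now suppose neither pair is special. Comparing leading terms, we see that $G$ and $G'$ have the same Coxeter number. As they are not isomorphic, this number is even, say $2m$ with $m\ge2$. Each of the two groups is one of
$$SU(2m),\quad Sp(m),\quad Spin(2m+1),\ Spin(2m+2)\ (m\ge3),$$
$$G_2\ (m=3),\quad F_4,\,E_6\ (m=6),\quad E_7\ (m=9),\quad E_8\ (m=15).$$
We have $\ell(H),\ell(H')\le2m-2$, and
$$P_H-P_{H'}=P_G-P_{G'}.\tag{1}$$
In particular, an exponent of $G$ that is not an exponent of $G'$ is an exponent of $H$. Up to exchanging $G$ and $G'$, there are six cases.

**Case 1: $G=SU(2m)$.** The number $2m-2$ is not an exponent of $G'$. So $H$ has a simple factor with largest exponent $2m-2$. This is $SU(2m-1)$, and its embedding is standard. Then $M$ is $S^{4m-1}$ or $\mathbb CP^{2m-1}$, contrary to our assumption.

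**Case 2: $G$ is $Sp(m)$, $Spin(2m+1)$ or $Spin(2m+2)$, and $G'$ is $F_4,E_6,E_7$ or $E_8$.** Here $2m-3$ is not an exponent of $G'$, so it is an exponent of a simple factor $K$ of $H$. The Coxeter number of $K$ is $2m-2$ or $2m-1$, and its rank is at most $m+1$. Hence $K$ is $Sp(m-1)$, $Spin(2m-1)$ or $Spin(2m)$.

By dimension, the natural module of $G$ is the sum of the natural module of $K$ and a trivial one. So the other factors of $H$ lie in $Sp(1)$ or $SO(3)$. Thus the exponent $3$ occurs exactly once in both $G$ and $H$. By (1), it does not occur in $H'$.

Put $e=7,8,13,23$ for $G'=F_4,E_6,E_7,E_8$ respectively. This exponent of $G'$ occurs in $K$ as often as in $G$. By (1), it occurs in $H'$. So $H'$ has a simple factor with the exponent $e$, without the exponent $3$, and with Coxeter number less than $2m$. The table in Section 2 contains no such group.

**Case 3: $G=E_6$, $G'=F_4$.** Then $H$ has the exponent $8$. But a simple group with this exponent, other than $E_6$, has rank at least $8$.

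**Case 4: $G=Spin(7)$, $G'=G_2$.** Then $H$ has the exponent $3$, so it has a factor $Spin(5)$ or $Spin(6)$. This factor acts on $\mathbb R^7$ in the standard way. We get row C2.

**Case 5: $G=Spin(2m+1)$ or $G_2$, and $G'=Sp(m)$.** This is excluded by Theorem 3.

**Case 6: $G=Spin(2m+2)$, and $G'$ is $Spin(2m+1)$, $Sp(m)$ or $G_2$.** By Theorem 4 and Lemma 2(a), $M$ is a manifold from rows C5–C7. In particular, $M$ is homogeneous under $Spin(2m+1)$. So $G'\ne Sp(m)$ by Theorem 3. If $G'=G_2$, then by (1) the exponent $3$ occurs at least twice in $H$. This fails for the subgroups of $Spin(8)$ in rows C5 and C6. Hence $G'=Spin(2m+1)$. ∎

## 6. Odd orthogonal and symplectic groups

Here we prove Theorem 3. Put $M=G/H\simeq Sp(m)/H'$. The group $G$ acts on $\mathbb R^{2m+1}$ and contains $SU(m)$, acting on $\mathbb C^m\oplus\mathbb R$.

**Lemma 6.** *The group $H$ has a simple factor $K$, not of type C, with $d(K)\ge2m-2$.*

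**Proof.** Let $a$ be the even number among $m-2$ and $m-1$. Then $a\ge2$. Let $w\in H^{2a+2}(BG;\mathbb F_2)$ be the Stiefel–Whitney class of $\mathbb R^{2m+1}$ in this degree, and put $u=\sigma^2w\in N^a(G;\mathbb F_2)$. On $SU(m)$, the class $w$ restricts to $c_{a+1}$, so $u$ restricts to $y_a\ne0$. Hence $u\ne0$.

By Lemma 4, $N^a(Sp(m);\mathbb F_2)=0$. By Proposition 1, $N^a(G,H;\mathbb F_2)=0$. So $u$ has a nonzero restriction to some simple factor $K$ of $H$. Then $\sigma w$ restricts to an indecomposable element of $H^{2a+1}(K;\mathbb F_2)$. By Lemma 5(a), $K$ is not of type C, and $d(K)\ge2a+2\ge2m-2$. ∎

If $G=G_2$, then $K=SU(3)$ and $M=S^6$, so we are done. From now on $G=Spin(2m+1)$. Then $P_H=P_{H'}$. In particular, $H$ and $H'$ have the same number $r$ of simple factors.

Since $2d(K)>2m+1$, the $K$-module $\mathbb R^{2m+1}$ is the sum of one nontrivial irreducible module $V$ and a trivial module of dimension at most $3$. By Schur's lemma, the centralizer of $K$ in $SO(2m+1)$ embeds in $Sp(1)\times O(3)$. So the other $r-1$ simple factors of $H$ are all $SU(2)$.

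**Lemma 7.** *All simple factors of $H'$ have type C.*

**Proof.** We compute $\pi_5(M)$ in two ways, using Lemma 5(b). Since $\pi_4(G)=\pi_5(G)=0$, we have $\pi_5(M)\cong\pi_4(H)$. This group has order $2^{r-1}$.

The map $\pi_3(G)\to\pi_3(M)$ is onto, and $\pi_4(G)=0$. So composition with $\eta$ kills $\pi_3(M)$. Therefore $\iota\eta\in\pi_4(Sp(m))$ maps to zero in $\pi_4(M)$, and comes from $\pi_4(H')$. Composing with $\eta$, we see that $\pi_5(H')\to\pi_5(Sp(m))$ is also onto. We get an exact sequence
$$0\to\pi_5(M)\to\pi_4(H')\to\mathbb Z/2\to0 .$$
Hence $\pi_4(H')$ has order $2^r$, and all $r$ factors have type C. ∎

**Proof of Theorem 3.** Let $Sp(k_1),\dots,Sp(k_r)$ be the simple factors of $H'$. From $P_H=P_{H'}$ we obtain
$$P_K-t=\sum_{i=1}^r\,(t^3+t^5+\dots+t^{2k_i-1}),$$
where a term with $k_i=1$ is zero. So $K$ has no even exponents, and the multiplicities of $3,5,7,\dots$ do not increase. As $K$ is not of type C, either $K=Spin(8)$ or $K=Spin(2l+1)$ with $l\ge3$.

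Suppose $K=Spin(8)$. Then $m\le5$ by Lemma 6, while $H'$ has factors $Sp(3)$ and $Sp(2)$. So $m=5$ and $r=2$. Now $Sp(5)/H'$ is a quaternionic Grassmannian, with $\pi_2=0$. But $M=SO(11)/(SO(8)\times SO(3))$ has $\pi_2=\mathbb Z/2$, a contradiction.

So $K=Spin(2l+1)$. Since $2l+1\ge2m-2$ and $H\ne G$, we have $l=m-1$ and $m\ge4$. The module $V$ is the vector module or, for $m=4$, the spin module. Both are of real type, and the trivial summand has dimension at most $2$. Hence the centralizer of $K$ has dimension at most $1$, and $r=1$.

It follows that $H'$ is $Sp(m-1)$ or $Sp(m-1)\times U(1)$, embedded in the standard way. Thus $M\simeq S^{4m-1}$ or $M\simeq\mathbb CP^{2m-1}$. The second option contradicts Lemma 2(b). ∎

## 7. Even orthogonal groups

Here we prove Theorem 4. Put $G=Spin(2m+2)$. Let $\varepsilon\in N^m(G;\mathbb Z)$ be the suspension of the pullback of the fundamental class under the orbit map $G\to S^{2m+1}$.

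**Lemma 8.** *For every prime $p$, the reduction of $\varepsilon$ mod $p$ is nonzero and is killed by $\mathcal P^1$. If $H$ is not transitive on $S^{2m+1}$, then $\varepsilon\in N^m(G,H;\mathbb Z)$.*

**Proof.** The restriction of $\varepsilon$ to $SU(m+1)$ is $\pm y_m$, which is nonzero mod $p$. The operation $\mathcal P^1$ vanishes on a sphere and commutes with $\sigma$. If $H$ is not transitive, the orbit map $H\to S^{2m+1}$ misses a point and is null-homotopic. ∎

**Proof of Theorem 4.** Let $m\ge4$, and suppose $H$ is not transitive. By Lemma 8 and Proposition 1, for every $p$ the space $N^m(G';\mathbb F_p)$ contains a nonzero element killed by $\mathcal P^1$.

If $m$ is even, this contradicts Lemma 4 with $p=3$.

If $m$ is odd, take a prime $p$ dividing $m-2$. It is odd and does not divide $m$, and $m+p-1\le2m-1$. By Lemma 4, $N^m(G';\mathbb F_p)$ is spanned by $y_m$, and
$$\mathcal P^1y_m=m\,y_{m+p-1}\ne0 .$$
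This is again a contradiction.

Let $m=3$. A half-spin representation of $Spin(8)$ differs from the vector representation by an automorphism, and defines a second class $\varepsilon'$. The standard subgroup $Spin(6)$ fixes a vector in the vector representation, and acts as $SU(4)$ in the half-spin representation. So $\varepsilon$ vanishes on it and $\varepsilon'$ does not. Hence $\varepsilon$ and $\varepsilon'$ are linearly independent.

If $H$ were transitive on neither of the two spheres, Lemma 8 would give $\dim N^3(G,H;\mathbb Q)\ge2$. But $\dim N^3(G';\mathbb Q)\le1$, contrary to Proposition 1. ∎

This completes the proof of Theorem 1.

## 8. Non-simple transitive groups

Here we prove Theorem 2. Each simple factor of a minimal transitive group contributes a class of top degree. In rational homotopy this idea is used by Onishchik [O3] and Totaro [T]. We need it with Steenrod operations.

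**Lemma 9.** *Let $L$ be a proper subgroup of any simple group $K$, and put $e=\deg P_{K/L}$. There is a class $z\in N^e(K,L;\mathbb Z)$ whose reduction modulo every prime is nonzero and is killed by $\mathcal P^1$.*

**Proof.** By Lemma 1, the leading coefficient of $P_{K/L}$ is positive. So $N^e(K,L;\mathbb Q)\ne0$. Rescaling a nonzero element, we get $z\in N^e(K,L;\mathbb Z)$ that maps $H_{2e}(\Omega K;\mathbb Z)$ onto $\mathbb Z$. All its reductions are nonzero. It remains to show that $N^a(K,L;\mathbb F_p)=0$ for $a>e$.

If the pair is not special, then $e=\ell(K)$, and we apply Lemma 5(c).

If it is special, then $K/L$ satisfies the hypothesis of Lemma 3, with generators of degree at most $2e+1$. The spectral sequence of $\Omega L\to\Omega K\to\Omega(K/L)$ collapses by parity. As in Section 5.1, this gives
$$H_*(\Omega(K/L);\mathbb F_p)=A(K,L)\otimes\mathbb F_p .$$
So $N(K,L;\mathbb F_p)$ is the space of primitive elements of $H^*(\Omega(K/L);\mathbb F_p)$. By Lemma 3, it vanishes above degree $2e$. ∎

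**Proof of Theorem 2.** The manifold is simply connected, so the commutator subgroup of $G'$ is transitive. Choose a minimal transitive product of simple factors and pass to its universal cover. We may thus assume that
$$G'=K_1\times\dots\times K_s,\qquad G'/H'\simeq G/H,$$
and that no proper subproduct is transitive.

Let $L_i$ be the projection of $H'$ to $K_i$. Then $L_i\ne K_i$, since otherwise the product of the other factors would be transitive. By the definition of $N$,
$$\bigoplus_{i=1}^sN(K_i,L_i;R)\subset N(G',H';R).$$

Apply Lemma 9 to each pair $(K_i,L_i)$, and then apply Proposition 1. We obtain linearly independent classes
$$z_i\in N^{e_i}(G;\mathbb Z),\qquad i=1,\dots,s,$$
whose reductions modulo every prime are nonzero and killed by $\mathcal P^1$. Since $G$ has no repeated exponents, the $e_i$ are distinct exponents of $G$. It suffices to show that each $e=e_i$ is terminal.

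Let $G$ be classical. Take a prime $p\le h-e$, odd unless $G=SU(h)$. By Lemma 4, $z_i$ reduces to a nonzero multiple of $y_e$. So
$$0=\mathcal P^1y_e=e\,y_{e+p-1}.$$
Since $e+p-1\le h-1$, we have $y_{e+p-1}\ne0$. Hence $p$ divides $e$.

Let $G$ be exceptional, and suppose $e<h-1$. Take $p$ as in Lemma 5(d). By Lemma 3, $N^e(G;\mathbb F_p)$ is one-dimensional and $\mathcal P^1$ is nonzero on it. This contradicts the choice of $z_i$.

Therefore $s\le\tau(G)$. ∎

**Proof of Corollary 1.** The first two statements follow from Theorems 2 and 1. On a product of two positive-dimensional homogeneous spaces, the product of the two groups is transitive, while none of its simple factors is. ∎

Finally, we check the examples of Section 1.4. Let $\Pi_q$ be the product of the primes $\le q$, taking only odd primes for $Sp(m)$ and $Spin(2m+1)$. If $\tau(G)>1$, then $\Pi_q$ divides $h-q$ for some $q$ with $2\le q<h$, and $q$ is odd in the symplectic and orthogonal cases.

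Every prime divisor of $q$ then divides $h$. So $\tau(SU(n))=1$ for $n$ prime.

For $h\le X$, only $O(\log X)$ values of $q$ can occur. Hence the ranks with $\tau>1$ have upper density at most $\sum_q1/\Pi_q$. For the unitary groups this sum is
$$\tfrac12+\tfrac26+\tfrac2{30}+\tfrac4{210}+\dots<0.93,$$
and for the other two series it is
$$\tfrac13+\tfrac1{15}+\tfrac2{105}+\tfrac1{1155}+\dots<0.43 .$$

## References

[BB] P. F. Baum, W. Browder, The cohomology of quotients of classical groups, *Topology* 3 (1965), 305–336.

[Bo] A. Borel, Le plan projectif des octaves et les sphères comme espaces homogènes, *C. R. Acad. Sci. Paris* 230 (1950), 1378–1380.

[Br] G. E. Bredon, On homogeneous cohomology spheres, *Ann. of Math.* 73 (1961), 556–565.

[Bt] R. Bott, The space of loops on a Lie group, *Michigan Math. J.* 5 (1958), 35–61.

[Ga] S. M. Garge, On the orders of finite semisimple groups, *Proc. Indian Acad. Sci. Math. Sci.* 115 (2005); arXiv:math/0409452.

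[HH] H. Hamanaka, S. Hara, The mod 3 homology of the space of loops on the exceptional Lie groups and the adjoint action, *J. Math. Kyoto Univ.* 37 (1997).

[HHK] H. Hamanaka, S. Hara, A. Kono, Adjoint actions on the modulo 5 homology groups of $E_8$ and $\Omega E_8$, *J. Math. Kyoto Univ.* 37 (1997).

[HR] P. Hilton, J. Roitberg, On principal $S^3$-bundles over spheres, *Ann. of Math.* 90 (1969), 91–107.

[HS] W.-Y. Hsiang, J. C. Su, On the classification of transitive effective actions on Stiefel manifolds, *Trans. Amer. Math. Soc.* 130 (1968), 322–336.

[KK] A. Kono, K. Kozima, The mod 2 homology of the space of loops on the exceptional Lie group, *Proc. Roy. Soc. Edinburgh Sect. A* 112 (1989).

[Kr] L. Kramer, *Homogeneous spaces, Tits buildings, and isoparametric hypersurfaces*, Mem. Amer. Math. Soc. 158 (2002); arXiv:math/0109133.

[MS] D. Montgomery, H. Samelson, Transformation groups of spheres, *Ann. of Math.* 44 (1943), 454–470.

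[MT1] M. Mimura, H. Toda, Cohomology operations and the homotopy of compact Lie groups I, *Topology* 9 (1970), 317–336.

[MT2] M. Mimura, H. Toda, *Topology of Lie groups I, II*, Amer. Math. Soc., 1991.

[O1] A. L. Onishchik, Inclusion relations between transitive compact transformation groups, *Trudy Moskov. Mat. Obshch.* 11 (1962), 199–242.

[O2] A. L. Onishchik, Lie groups transitive on Grassmann and Stiefel manifolds, *Math. USSR-Sb.* 12 (1970), 405–427.

[O3] A. L. Onishchik, *Topology of transitive transformation groups*, Johann Ambrosius Barth, 1994.

[Sc] H. Scheerer, Transitive actions on Hopf homogeneous spaces, *Manuscripta Math.* 4 (1971), 99–134.

[Sh] A. N. Shchetinin, On coset-spaces of compact Lie groups by subgroups of corank two, *Russian Math. (Iz. VUZ)* 61:11 (2017), 60–68.

[Sn] V. Schneider, Transitive actions on highly connected spaces, *Proc. Amer. Math. Soc.* 38 (1973), 179–185.

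[T] B. Totaro, Cheeger manifolds and the classification of biquotients, *J. Differential Geom.* 61 (2002), 397–451.
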